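# A sharper polynomial upper bound on Reidemeister moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an unknot diagram with $c\ge2$ crossings can be untangled by at most $10^{26}c^6(\log_2c)^2$ Reidemeister moves. The previous bound, due to Lackenby, was $(236c)^{11}$.

## 1. Introduction

Reidemeister moves will untangle any diagram of the unknot, but the diagram gives little hint of how many are needed. Haken's unknot recognition algorithm [6] implies that some computable function of the crossing number $c$ is an upper bound. Hass and Lagarias [7] found an explicit one, which is exponential in $c$. In the other direction, Hass and Nowik [9] constructed diagrams that require $c^2/25$ moves.

Lackenby [11] proved that $(236c)^{11}$ moves always suffice. He sketched a refinement that lowers the degree to 10, and judged it very hard to go further by the same arguments [11, Section 10.1]. He has since obtained a polynomial bound for each link type [12]. That paper takes the case of the unknot from [11], and we know of no better bound. Here we lower the degree to 6, at the price of a logarithmic factor.

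**Theorem 1.1.** *A diagram of the unknot with $c\ge2$ crossings can be converted to the trivial diagram by at most $10^{26}c^6(\log_2c)^2$ Reidemeister moves, passing only through diagrams with at most $(6c)^2$ crossings.*

Since $10^{26}<236^{11}$, this improves on Lackenby's bound for every $c\ge2$. His bound for split links is $(49c)^{11}$, and its degree drops in the same way.

**Theorem 1.2.** *A diagram of a split link with $c\ge2$ crossings can be converted to a disconnected diagram by at most $10^{24}c^6(\log_2c)^2$ Reidemeister moves, passing only through diagrams with at most $9c^2$ crossings.*

We keep the general strategy of [11], which rests on Dynnikov's work on arc presentations [4], and through it on ideas of Bennequin [1], Birman and Menasco [2] and Cromwell [3]. Put the link in an arc presentation with $n$ arcs. The pages divide a splitting sphere into quadrilaterals, whose vertices are its intersections with the binding. Dynnikov showed how to remove a vertex of valence 2 or 3, and this costs $O(n^3)$ Reidemeister moves.

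Lackenby's insight was that many parallel vertices can be removed at once, and that a sphere with fewest vertices has no very large Euclidean region. In this way he removes a proportion of order $n^{-6}$ of the vertices in each round. Our main task is to raise this proportion to order $(n\log n)^{-2}$. There are three ingredients.

First, we normalise the sphere with respect to a decomposition of $S^3$ built from $O(n\log n)$ flips of a triangulated polygon. The correspondence between flips and tetrahedra is that of Sleator, Tarjan and Thurston [15]. We then find $O(n\log n)$ marked vertices that account for every failure of parallelism.

Secondly, a large reduction does not require many parallel vertices of low valence. One such vertex is enough, provided that a suitable arc at it has many parallel copies.

Thirdly, the thick part of the sphere has simply connected components. So if no large reduction is available, the thick part contains a large Euclidean square. This is a version of a theorem of Olshanskii and Sapir [14]. We rule out such a square by closing part of it up into a torus. That idea comes from [11, Section 9], although the argument here is different.

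We also use Lackenby's suggestion [11, Section 10.1] of bounding the initial number of vertices by an exponential in $c$ rather than $c^2$. For split links, the outcome is the following.

**Theorem 1.3.** *Let $D$ be an arc presentation of a split link, with arc index $n$, whose rectangular diagram has $c$ crossings. Put $h=\lceil\log_24n\rceil$ and $M=6\times10^{17}(c+n)n^2h^2$. Then at most $n^2M$ exchange moves and $3nM$ cyclic permutations make this diagram disconnected.*

As $c\le n^2/2$, this is $O(n^6\log^2n)$ exchange moves, against $O(n^{10})$ in [11, Theorem 1.4].

The paper is organised as follows. Section 2 recalls arc presentations and reduces the unknot to a split link. Section 3 constructs the decomposition and studies a minimal normal sphere. Section 4 describes the simplifying move. Section 5 proves the main theorems, assuming a result on Euclidean squares that is established in Section 6. Section 7 contains some closing remarks.

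## 2. Arc presentations and splitting spheres

### 2.1. Moves on arc presentations

View $S^3$ as an open book whose binding $\beta$ is an unknot and whose pages are closed discs bounded by $\beta$. In an *arc presentation* $D$, a link meets $\beta$ in $n$ points and is the union of $n$ arcs, properly embedded in distinct pages. The number $n$ is the *arc index*.

Cut $\beta$ and the circle of pages at one point each, and use them as horizontal and vertical co-ordinates. Each arc becomes a horizontal edge. Each of the $n$ points becomes a vertical edge, which passes over the horizontal edges it meets. This is a *rectangular diagram* of $D$.

A *cyclic permutation* moves one of the cuts past one edge. An *exchange move* swaps two consecutive parallel edges whose endpoints do not interleave. *Stabilisations* and *destabilisations* are local moves that change $n$ by one; each needs at most as many Reidemeister moves as the larger arc index. See [3, 4] for details.

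Let $A$ and $B$ be adjacent intervals of $\beta$. Suppose that the circle of pages is divided into two intervals, where no arc in the first has exactly one endpoint in $A$, and no arc in the second has exactly one endpoint in $B$. Interchanging $A$ and $B$ is then a *generalised exchange move*.

**Lemma 2.1** ([11, Lemmas 2.1–2.4]).

1. *A connected diagram with $c\ge1$ crossings is isotopic to a rectangular diagram with arc index at most $4.05c$.*
2. *An exchange move needs at most $n$ Reidemeister moves, and a cyclic permutation at most $(n-1)^2$.*
3. *A generalised exchange move is a composition of at most $3n^2/4$ exchange moves and $2n$ cyclic permutations.*

In (3), we have allowed $n$ more cyclic permutations than [11] does, in order to position the cuts.

A rectangular projection has at most $(n-1)^2/2$ crossings. The Reidemeister moves above come from sliding one edge across the diagram, which exceeds this bound by at most two. So all intermediate diagrams have at most $n^2/2$ crossings.

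### 2.2. The band of an arc presentation

Suppose that $D$ presents a knot. Thicken each of its $n$ points on $\beta$ to a short interval of $\beta$, called a *rung*. Thicken each arc to a strip in its page joining two rungs. The union of the strips is the *band* of $D$. We call $D$ *untwisted* if the band is an annulus whose boundary components have linking number zero.

**Lemma 2.2.** *A rectangular diagram of the unknot with arc index $n$ is isotopic to an untwisted one with arc index at most $2n-2$.*

*Proof.* Let $\omega$ be the writhe. Let $b_1$ count the north-west and south-east corners, and $b_2$ the other corners, so that $b_1+b_2=2n$.

The band lies flat in the plane of the diagram, apart from a half twist on each horizontal edge whose adjacent vertical edges leave it in opposite directions. This half twist is negative if the ends of the edge are north-west and south-east corners, and positive otherwise. So, relative to the zero framing, the number of half twists is
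$$e=2\omega+(b_2-b_1)/2.$$

The integers $\omega-b_1/2$ and $-\omega-b_2/2$ are the Thurston–Bennequin numbers of two Legendrian unknots (see [5]). Both are negative, by Bennequin's inequality [1]. Their sum is $-n$ and their difference is $e$, so $|e|\le n-2$.

Inserting a small sideways step in a vertical edge raises the arc index by one. It changes $e$ by $1$ or $-1$, according to the direction of the step. So $|e|$ steps make the diagram untwisted. $\square$

### 2.3. Characteristic spheres

We treat two cases together.

- In the *split case*, $D$ presents a split link $L$.
- In the *unknot case*, $D$ is an untwisted presentation of the unknot, and $L$ is the boundary of its band.

In both cases, $n$ is the arc index of $D$, and the points of $L\cap\beta$ are called *link points*.

A *characteristic sphere* is a sphere in $S^3-L$, transverse to $\beta$, with components of $L$ on both sides. In the unknot case, we also require it to meet each rung exactly once. Such a sphere exists, because an untwisted annulus with unknotted core is isotopic to a round planar annulus. The points where a characteristic sphere meets $\beta$ are its *vertices*. Let $w(D)$ be the least possible number of vertices.

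**Lemma 2.3.** *If the rectangular diagram of $D$ has $c$ crossings, then $\ln w(D)\le1200(c+n)$.*

*Proof.* We use the following combination of Theorems 5.5 and 5.9 of [11], which come from work of Jaco and Tollefson [10] and of Hass, Lagarias and Pippenger [8]. Let a split link be a subcomplex of a triangulation of $S^3$ with $t$ tetrahedra, and fix a set of edges not in the link. Among the splitting spheres that meet these edges in fewest points, there is a normal one with at most $2^{7t-1}$ discs of each type.

The link $L$ has a rectangular diagram with at most $2n$ vertical edges and $4c+n$ crossings. Choose a point on each vertical edge. In the unknot case, choose these in pairs, at the ends of short arcs across the band.

The vertical edges are overpasses. So the open book position of $L$ is recovered by pulling the chosen points straight out of the plane, up to a line high above it. Reversing this isotopy, we may take $\beta$ to consist of:

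- $2n$ rays perpendicular to the plane, based at the chosen points (two copies of each, in the split case);
- the short arcs, which are the rungs;
- some arcs near the point at infinity.

Form a plane graph from the diagram and the rungs. Put vertices at the crossings, at a nearby point on each of the four strands leaving a crossing, at the corners and at the chosen points. This graph is simple and has $\nu\le20c+11n$ vertices. It extends to a triangulation of $S^2$ with $2\nu-4$ triangles.

Divide each prism of $S^2\times[0,1]$ into three tetrahedra, and cone off both boundary spheres. This triangulates $S^3$ with $t\le200(c+n)$ tetrahedra. Place $L$ in $S^2\times\{1\}$, except that each underpass drops to $S^2\times\{0\}$. Then $L$ is a subcomplex, and each ray and each rung is an edge.

Apply the quoted result to the set of rungs, which is empty in the split case. We obtain a characteristic sphere meeting each ray at most $3\cdot2^{7t-1}$ times. Hence $w(D)\le3n2^{7t}+n\le2^{8t}$, and the lemma follows. $\square$

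## 3. A layered decomposition

From now on, we put
$$h=\lceil\log_24n\rceil,\qquad N=500hn.$$

### 3.1. Triangulating the pages

Add a point of $\beta$ between each two consecutive link points. The link points and the new points divide $\beta$ into at most $4n$ *segments*. Identify every page with a convex polygon whose sides are these segments. The arcs of $L$ become diagonals.

A *rooted triangulation* of the polygon is a triangulation with a distinguished triangle, the *root*. A *step* is one of the following:

1. keep the triangulation, and either keep the root or move it to an adjacent triangle;
2. flip a side of the root, and choose one of the two new triangles as the root.

**Lemma 3.1.** *There is a cyclic sequence of $r=22hn$ rooted triangulations $\Delta_i$, each obtained from its predecessor by a step, with the following property. The $n$ pages containing arcs of $L$ can be assigned, in order, to $n$ of the $\Delta_i$, so that each arc of $L$ is a diagonal of the assigned triangulation.*

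*Proof.* Triangulate the polygon by repeated bisection, so that every triangle is at distance less than $h$ from the root in the dual tree. Call this $\Delta_0$.

To make an arc $xy$ into a diagonal, move the root to the triangle at $x$ that the arc enters. Then flip the diagonals crossed by the arc, in order, keeping the root at $x$. Starting from $\Delta_0$, this takes at most $3h$ steps, and alters fewer than $2h$ triangles.

The dual tree now has diameter less than $4h$. So a second arc in the same page takes at most $8h$ more steps. These preserve the first arc, since the two are disjoint. Now reverse all the steps, returning to $\Delta_0$. Do this for each of the $n$ pages, padding with idle steps. $\square$

### 3.2. Normal spheres

Choose pages $\Pi_i$, $i\in\mathbb Z/r$, in cyclic order and including those that contain arcs of $L$. Triangulate $\Pi_i$ by $\Delta_i$, so that $L$ is a union of edges.

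In the *sector* between $\Pi_{i-1}$ and $\Pi_i$, each unflipped diagonal sweeps out a 2-cell. These 2-cells cut the sector into 3-cells. There is one over each unflipped triangle and, if the step is a flip, one over the *flip quadrilateral*.

A surface is *normal* in this polyhedral decomposition if it meets each 3-cell in discs, each of which meets every edge at most once and meets the faces in arcs. The standard normalisation procedure turns a splitting sphere into a normal one without increasing its intersection with any edge ([13, Theorem 3.3.21], [11, Section 5.1]). In particular, it keeps the sphere disjoint from $L$, and it takes characteristic spheres to characteristic spheres.

A normal surface meets each $\Pi_i$ in disjoint arcs, called *chords*. A chord follows a geodesic in the dual tree, so its ends lie in different segments.

Over an unflipped triangle, each normal disc is the product of an arc and an interval. The cell over a flip quadrilateral is a tetrahedron with some edges thickened. Its normal discs are also products, apart from the squares that meet all four sides of the quadrilateral. These squares are parallel, and each contains one saddle.

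The pages $\Pi_i$ therefore cut the surface into 2-cells of two kinds:

- *bigons*, swept out by a chord that does not change;
- *saddle cells*, across which two chords $ab,cd$ are replaced by $bc,da$.

The four vertices of a saddle cell lie behind four different sides of the flip quadrilateral.

The *type* of a vertex, chord or 2-cell records the segments containing its vertices. For a chord or 2-cell, it also records the page or sector. The cells of a given type are parallel, and form a sequence with no other part of the surface between consecutive terms.

Put $w=w(D)$, and order the types of 2-cell arbitrarily. **Among the normal characteristic spheres with $w$ vertices, fix one, $S$, whose list of numbers of 2-cells of each type is lexicographically least.** Let $V$ be its vertex set. We assume that $w>2$.

Collapsing the bigons gives a cell structure $\Gamma$ on $S$, whose faces are the saddle cells. The valence $d(s)$ of a vertex $s$ is the number of saddles at $s$, and the edges at $s$ occur in the order of the pages. A saddle changes the vertex to which $s$ is joined, so $d(s)\ne1$. Also $d(s)\neq0$, as $S$ is connected and $w>2$. All faces are quadrilaterals, so Euler's formula gives
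$$\sum_{s\in V}(4-d(s))=8.\tag{1}$$

For $W\subseteq V$, let $\langle W\rangle$ consist of the cells of $\Gamma$ whose vertices all lie in $W$. We call $W$ *filled* if every embedded cycle in $\langle W\rangle$ bounds a disc in $\langle W\rangle$.

### 3.3. Shifts

Label $V$ by $\mathbb Z/w$, in order along $\beta$. Every chord joins an even vertex to an odd one. For $k\in\mathbb Z$, define
$$P_k(s)=s+(-1)^sk.$$
Then $P_jP_k=P_{k+(-1)^kj}$. In particular, $P_+=P_1$ and $P_-=P_{-1}$ are involutions, and $P_k$ is an alternating product of $|k|$ of them.

The chords of the same type as a chord $ss'$ are those joining $P_k(s)$ to $P_k(s')$, for $k$ in some interval containing $0$. We say that $P_k$ is *valid* at $s$ if $k$ lies in this interval for the chord at $s$ in every page $\Pi_i$.

If $P_k$ is valid at $s$, it carries the edges at $s$ to the edges at $P_k(s)$, respecting the order of the pages. Consecutive vertices have opposite signs as intersections of $S$ with $\beta$. So $P_k$ preserves the orientation of $S$ when $k$ is even, and reverses it when $k$ is odd.

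For $\varepsilon=\pm$, let $\Gamma_\varepsilon=\langle W\rangle$, where $W$ is the set of vertices at which $P_\varepsilon$ is valid. Then $P_\varepsilon$ acts on $\Gamma_\varepsilon$ as a cellular involution. Each side of $S$ contains a link point, so for each $\varepsilon$ there is a vertex that $P_\varepsilon$ moves into a different segment. In particular, $\Gamma_\varepsilon\ne\Gamma$.

### 3.4. Marked vertices

**Lemma 3.2.** *One can mark at most $N$ vertices so that, in each page $\Pi_i$, any chord with neither end marked has a chord of the same type on each side of it.*

*Proof.* Consider a triangle of $\Delta_i$ and two of its sides. The chords meeting both sides are linearly ordered. Take the first and the last. For each of the two sides that does not separate the triangle from the root, mark the ends of these chords that lie behind that side. (All three sides of the root qualify.) The root gives at most 12 marks, and any other triangle at most 8. Do this for every $i$.

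Of any two sides of a triangle, at least one qualifies. So a chord with neither end marked is never first or last. The chords next to it on either side therefore follow it through every triangle, and have the same type.

To count the marks, note that $\Delta_0$ gives at most $32n$. A step of the first kind leaves the chords unchanged, and affects the marks of only two triangles.

Now consider a flip, and a triangle outside the flip quadrilateral. The root is in the quadrilateral before and after the flip, so the same two sides of the triangle qualify. Let $J$ be the part of $\beta$ behind these two sides. The marks are determined by the chords with both ends in $J$, together with the set of vertices in $J$ that are joined to vertices outside $J$. No saddle in this sector has two vertices in $J$, so these data do not change.

Hence each step adds at most 20 marks. The total is at most $32n+440hn\le N$. $\square$

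### 3.5. Parallel discs

The next proof uses the disc exchange of Jaco and Tollefson [10], which also appears in [11, Proposition 9.15].

**Lemma 3.3.** *Let $\gamma$ be an embedded cycle in $\Gamma_\varepsilon$. Then one of the two discs bounded by $\gamma$ has fewer interior vertices than the other, and this smaller disc lies in $\Gamma_\varepsilon$.*

*Proof.* We work in the cell structure that includes the bigons. Let $X_\varepsilon$ consist of the cells that $P_\varepsilon$ carries to a neighbouring cell of the same type. It is a proper subcomplex of $S$, on which $P_\varepsilon$ acts freely.

*Claim. Every embedded cycle in $X_\varepsilon/P_\varepsilon$ bounds a disc there.*

A vertex of the quotient corresponds to an arc of $\beta$ between consecutive vertices. An edge corresponds to a strip in a page between neighbouring chords. So the cycle gives an embedded surface $A$, disjoint from $L$, with $A\cap S=\partial A$.

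This is not a Möbius band, since adding a disc in $S$ would give a projective plane in $S^3$. So $A$ is an annulus. Its boundary curves $\gamma_0,\gamma_1$ bound disjoint discs $E_0,E_1$ in $S$. The sphere $E_0\cup A\cup E_1$ bounds a ball $Y$, lying on the same side of $S$ as $A$.

Push $\partial Y$ slightly into $Y$. The resulting sphere meets $\beta$ only near the interior vertices of $E_0$ and $E_1$. So it has fewer than $w$ vertices, and meets each rung at most once. The other side of $S$ contains part of $L$. If $Y$ did too, this sphere would be characteristic, contrary to the definition of $w$. So $Y\cap L=\emptyset$.

Form $S_0$ from $S$ by replacing $E_1$ with a parallel copy of $E_0$, whose boundary is slid across $A$ to $\gamma_1$. Form $S_1$ in the same way, with the roles reversed. These spheres are normal, because $E_0$ and $E_1$ leave $A$ on the same side. They are isotopic to $S$ in $S^3-L$, by an isotopy across $Y$.

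The number of vertices or 2-cells of $S$ of any type is the average of the numbers for $S_0$ and $S_1$. Each of these spheres meets every rung, so each meets it exactly once. Thus both are characteristic, and so both have $w$ vertices. By the lexicographic choice of $S$, both have the same numbers of 2-cells as $S$. Therefore $E_0$ and $E_1$ have equally many 2-cells of each type.

Now use chains mod 2. In the sequence of cells of one type, consecutive terms are swapped alternately by $P_+$ and $P_-$. So a chain with an even number of cells of each type can be written uniquely as $x_++x_-$, where $x_\pm$ is a $P_\pm$-invariant chain in $X_\pm$.

Write $E_0+E_1$ in this way. Its boundary $\gamma_0+\gamma_1$ is a $P_\varepsilon$-invariant chain in $X_\varepsilon$, so uniqueness gives $\partial x_{-\varepsilon}=0$. As $X_{-\varepsilon}\neq S$, this forces $x_{-\varepsilon}=0$. Hence $E_0$ and $E_1$ lie in $X_\varepsilon$ and are swapped by $P_\varepsilon$. This proves the claim.

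By the claim, the components of $X_\varepsilon/P_\varepsilon$ are simply connected. So each component of $X_\varepsilon$ is simply connected and disjoint from its image under $P_\varepsilon$.

Represent the edges of $\gamma$ by chords. Then $\gamma$ lies in $X_\varepsilon$, and bounds a disc $E$ there. At an interior vertex of $E$, every chord lies in $X_\varepsilon$, so $P_\varepsilon$ is valid. Thus $E$ gives a disc in $\Gamma_\varepsilon$. It is the smaller disc, because the interior of the other one contains all of $P_\varepsilon(E)$. $\square$

**Corollary 3.4.** *For $\delta\ge1$, the set $U$ of vertices at which both $P_\delta$ and $P_{-\delta}$ are valid is filled.*

*Proof.* Let $\gamma$ be an embedded cycle in $\langle U\rangle$. For $0\le k<\delta$, the cycle $P_k(\gamma)$ lies in $\Gamma_\varepsilon$, where $\varepsilon=(-1)^k$. So does its smaller disc, by Lemma 3.3. The involution $P_\varepsilon$ carries this to a disc with the same numbers of interior and boundary vertices, which is therefore the smaller disc bounded by $P_{k+1}(\gamma)$.

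By induction, $P_\delta$ is valid throughout the smaller disc bounded by $\gamma$. The same argument applies to $P_{-\delta}$. $\square$

## 4. Reducing the number of vertices

Call a vertex $s$ *low* if $d(s)\le3$. Its neighbours are then distinct. The first and last neighbours that one meets on going round $\beta$ from $s$ are its *extreme* neighbours. They are opposite corners of a face, so they lie in different segments.

A low vertex is *$\delta$-reducible* if, in some page $\Pi_i$, it is joined to an extreme neighbour by a chord that has $\delta$ chords of the same type on each side.

**Proposition 4.1.** *Suppose that $S$ has a $\delta$-reducible vertex, where $\delta\ge0$ in the split case and $\delta\ge1$ in the unknot case. Then at most $n^2$ exchange moves and $3n$ cyclic permutations take $D$ to a presentation $D'$ with*
$$w(D')\le w-2\delta-2.$$

Steps 1 and 2 below are Dynnikov's moves [4]. We write them out, since we must keep track of the rungs and of the chords needed in Step 3.

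*Proof.* By performing its saddles one at a time, we can describe $S$ by a *movie*. This consists of a finite set $V\subset\beta-L$ and, in each page, a perfect matching of $V$ by disjoint chords that miss $L$. The matching is constant, apart from finitely many saddles, at each of which two chords change. Saddles and pages containing arcs of $L$ are *events*, and occur at distinct times.

Conversely, any movie defines a closed surface in $S^3-L$. Its Euler characteristic is $|V|$ minus the number of saddles. It is connected if the graph formed by all its chords is connected. In that case, two link points lie on the same side exactly when an even number of vertices lie between them.

Let $s$ be the given vertex, and let $y$ be the extreme neighbour at the other end of the given chord. Let $z$ be the other extreme neighbour. Orient $\beta$ so that it reads $y,A,s,B,z$, where $A$ and $B$ are open intervals.

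In the unknot case, neither $s$ nor $y$ lies in a rung, since their segments contain several vertices. Also, in a page containing a strip of the band, the vertices in its two rungs must be matched with each other. So while $s$ is matched with a vertex in a rung, no strip ends on that rung.

*Step 1: reducing the valence to two.* Suppose that $s$ has a third neighbour $m$. Reversing time if necessary, we may assume that $s$ is matched with $z$, $m$, $y$ in that order.

The period during which $sm$ is a chord begins with a saddle $\sigma_1$ and ends with a saddle $\sigma_2$. Every event between them lies either on the $y$-side or on the $z$-side of $sm$. The other two vertices of $\sigma_1$ lie on the $z$-side, and those of $\sigma_2$ lie on the $y$-side.

We may therefore move the $y$-side events to just before $\sigma_1$, and the $z$-side events to just after $\sigma_2$, and we still have a movie. On $D$, this takes at most $n$ cyclic permutations and $n^2/4$ exchange moves.

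Now $\sigma_1$ and $\sigma_2$ are consecutive. They involve six vertices in the cyclic order $s,z,u,m,u',y$, and together they change $\{sz,um,u'y\}$ to $\{sy,zu,mu'\}$. No other chord enters this hexagon. Replace the two saddles by the two that pass through $\{sz,uy,mu'\}$.

This preserves the Euler characteristic and connectedness, and $s$ now has valence two. The matchings in the pages where $s$ was originally joined to $y$ have not changed.

*Step 2: removing two vertices.* The circle of pages is now divided into intervals $T_y$ and $T_z$, during which $s$ is matched with $y$ and $z$ respectively. During $T_y$, no chord or arc of $L$ has exactly one end in $A$. During $T_z$, the same holds for $B$.

Let $B^+$ be $B\cup\{z\}$, together with the rung containing $z$ if there is one. Delete $y$ and $s$, and move $A$ to just beyond $B^+$. During $T_y$, discard the chord $ys$. During $T_z$, discard the chord $sz$, and transfer the end of the chord at $y$ to $z$.

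No crossings are created during $T_y$, since we have only relocated the self-contained interval $A$. During $T_z$, no strip ends on a rung containing $z$, so the change amounts to relocating the self-contained interval $B$. Again there are no crossings.

Each of the two saddles at $s$ exchanged $\{ys,zu\}$ with $\{sz,yu\}$, for some vertex $u$. Both sides now read $\{zu\}$, so these saddles disappear. All other saddles persist.

We have a new movie, with two fewer vertices and two fewer saddles. Its graph of chords is obtained by deleting $s$ and identifying $y$ with $z$, so it is connected. The movie therefore defines a sphere.

Both $A$ and $B$ contain an even number of vertices, so every link point stays on the same side. Each rung remains intact and contains one vertex. So the sphere is characteristic for the presentation $D'$ obtained by the generalised exchange move on $A$ and $B^+$. In particular, $D'$ is untwisted in the unknot case. Lemma 2.1(3) gives the stated numbers of moves.

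*Step 3: cancelling the parallel chords.* In the given page, there were $\delta$ chords of the same type as $ys$ on the side away from $A$. They join the $\delta$ vertices before $y$ to the $\delta$ vertices after $s$. None of these vertices is $z$, because $z$ lies in a different segment from both $y$ and $s$. So these chords survive Steps 1 and 2.

Since $y$, $A$ and $s$ have gone from between them, their $2\delta$ ends are now consecutive, with no link point among them. The chords cut off nested discs in the page that miss $L$. Pushing the sphere across these discs, starting with the innermost, removes $2\delta$ more vertices. $\square$

## 5. The Euler characteristic argument

**Theorem 5.1.** *Suppose that $w\ge4\times10^9N^2$, and put $\delta=\lfloor w/(4\times10^9N^2)\rfloor$. Then $S$ has a $\delta$-reducible vertex.*

With this value of $\delta$, let $U$ be the set in Corollary 3.4, and put $a=3\times10^5N$. A *Euclidean square* is a cellular map $f$ from the square grid $[-5a,5a]^2$ to $\Gamma$ with the following properties:

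- it is an orientation-preserving local isomorphism;
- it is injective on lattice points;
- it sends each lattice point to a 4-valent vertex in $U$.

The following will be proved in Section 6.

**Theorem 5.2.** *There is no Euclidean square.*

In Sections 5.1 and 5.2, we assume that there is no $\delta$-reducible vertex, and we construct a Euclidean square. We use the Gauss–Bonnet formula for a disc $Q$ divided into quadrilaterals, where $d_Q$ denotes valence within $Q$:
$$\sum_{s\in\partial Q}(3-d_Q(s))=4+\sum_{s\in\operatorname{int}Q}(d_Q(s)-4).\tag{2}$$

### 5.1. The boundary of the thick part

Let $Z$ be the set of vertices whose label is at distance less than $\delta$ from that of a marked vertex. Then $|Z|\le2\delta N$.

By Lemma 3.2, a chord with neither end in $Z$ has $\delta$ chords of the same type on each side. So every vertex outside $U$ lies in $Z$ or is adjacent to $Z$. Our assumption implies that $U$ contains no low vertex, and that both extreme neighbours of any low vertex outside $Z$ lie in $Z$.

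For $W\subseteq V$, let $p(W)$ be the number of edges with exactly one end in $W$.

**Lemma 5.3.** *We have $|V-U|\le15|Z|$ and $p(U)\le70|Z|$.*

*Proof.* A 2-valent vertex outside $Z$ is matched in $\Pi_0$ with a vertex of $Z$. So there are at most $|Z|$ such vertices.

To count the 3-valent vertices outside $Z$, form a graph $H$ in $S$ with vertex set $Z$. For each low vertex $s\notin Z$, it has an edge running through $s$ between the extreme neighbours of $s$. This graph is embedded and has no loops. We may assume that it has an edge.

If $s$ is 3-valent, its third edge enters a face of $H$. We claim that this face is not a disc bounded by two edges of $H$. Such a disc has boundary length 4 in $\Gamma$, and its interior vertices are not low. So (2) forces all four boundary vertices to have $d_Q=2$, whereas $d_Q(s)=3$.

For a face $F$ of $H$, let $\ell(F)$ be its boundary length. Euler's formula gives
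$$\sum_F\bigl(\ell(F)-2\chi(F)\bigr)=2|Z|-4.$$
Discs with $\ell(F)=2$ contribute zero. Every other face satisfies $\ell(F)\le3(\ell(F)-2\chi(F))$. So the other faces have total boundary length at most $6|Z|$, and there are at most $6|Z|$ trivalent vertices outside $Z$.

Including the vertices of $Z$, the positive terms in (1) sum to at most $2|Z|+2|Z|+6|Z|=10|Z|$. The negative terms therefore sum to at least $-10|Z|$. Hence, for any $W\subseteq V$,
$$\sum_{s\in W}d(s)\le4|W|+10|Z|.$$
Taking $W=Z$ gives $|V-U|\le|Z|+14|Z|$. Taking $W=V-U$ then gives $p(U)\le70|Z|$. $\square$

### 5.2. Finding a Euclidean square

For $W\subseteq U$, put $\kappa(W)=\sum_{s\in W}(d(s)-4)$, which is a sum of non-negative terms. Let $W^\circ$ be the set of vertices all of whose incident faces lie in $\langle W\rangle$.

**Lemma 5.4.** *If $W\subseteq U$ is filled, then so is $W^\circ$. Moreover,*
$$|W-W^\circ|\le p(W),\qquad p(W^\circ)\le p(W)-\kappa(W).$$

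*Proof.* A cycle in $\langle W^\circ\rangle$ bounds a disc in $\langle W\rangle$, and the interior vertices of this disc lie in $W^\circ$. So $W^\circ$ is filled.

By (1), there is a low vertex, so $\langle W\rangle\ne\Gamma$. Its components are therefore contractible, and its Euler characteristic $\chi$ is their number. Suppose that it has $e$ edges and $g$ faces. Then $\ell=2e-4g$ is the number of sides of its edges that do not lie on one of its faces. Since $\sum_{s\in W}d(s)=2e+p(W)$, we obtain
$$p(W)=\ell+\kappa(W)+4\chi.$$
Orient these $\ell$ sides using the orientation of $S$. Each vertex of $W-W^\circ$ is either isolated in $\langle W\rangle$ or is the initial vertex of one of them. Hence $|W-W^\circ|\le\ell+\chi\le p(W)$.

The faces of $\langle W\rangle$ form discs $Q$ that meet only at vertices and have total boundary length at most $\ell$. An edge leaving $W^\circ$ joins an interior vertex of some $Q$ to $\partial Q$. The number of such edges in $Q$ is at most $\sum_{s\in\partial Q}(d_Q(s)-2)$. By (2), this is less than the length of $\partial Q$. So $p(W^\circ)\le\ell\le p(W)-\kappa(W)$. $\square$

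*Proof of Theorem 5.1, assuming Theorem 5.2.* Put $R=10a$, $U_0=U$ and $U_{i+1}=U_i^\circ$. Corollary 3.4 and Lemma 5.4 give
$$|U-U_{2R}|\le2R\,p(U),\qquad \kappa(U_R)\le p(U)/R.$$
Any vertex within distance $R$ of $U_{2R}$ in $\Gamma$ lies in $U_R$.

A *hook* is an edge path whose intermediate vertices are 4-valent, and which goes straight across each of them, apart from at most one left or right turn. The reverse of a hook is a hook. At most $d(y)R^2$ hooks of positive length at most $R$ start at a given vertex $y$.

Call $x\in U_{2R}$ *good* if $x$ is 4-valent and every hook of length at most $R$ from $x$ ends at a 4-valent vertex. The number of vertices in $U_{2R}$ that are not good is at most
$$\sum_{y\in U_R,\ d(y)\ge5}\bigl(1+d(y)R^2\bigr)\le6R^2\kappa(U_R)\le6R\,p(U).$$
By Lemma 5.3, the number of vertices in $V$ that are not good is therefore at most
$$15|Z|+560R|Z|\le1150R\delta N=3.45\times10^9\,\delta N^2<w.$$
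So there is a good vertex $x$.

Name the edges at $x$ east, north, west and south, in anticlockwise order. For $|i|,|j|\le5a$, let $f(i,j)$ be the end of the hook that goes $i$ steps east and then $j$ steps north. All these vertices are 4-valent and lie in $U$. Every face is a quadrilateral, so induction on $|j|$ shows that each row is a straight path and that consecutive rows bound a row of faces. Thus $f$ extends to a local isomorphism from the grid.

Suppose that two lattice points have the same image. The image of a hook between them then contains an embedded cycle that goes straight across all but at most two of its vertices. This cycle bounds a disc in $\langle U\rangle$. For that disc, the left side of (2) is at most 2 and the right side is at least 4, which is impossible.

So $f$ is a Euclidean square, contrary to Theorem 5.2. $\square$

### 5.3. Proofs of the main theorems

Call an application of Proposition 4.1 a *round*. By Lemma 2.1, it takes at most $4n^3$ Reidemeister moves. It does not change $n$ or $N$. With $\delta=\lfloor w/(4\times10^9N^2)\rfloor$, it gives
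$$w(D')\le\Bigl(1-\frac1{2\times10^9N^2}\Bigr)w(D).$$
Such a round is available whenever $w\ge4\times10^9N^2$, by Theorem 5.1. In the split case, it is available whenever $w>2$, since (1) supplies a low vertex when $\delta=0$.

We choose the decomposition and the sphere afresh after each round. We always have $w(D)\ge2$. So, by Lemma 2.3, the number of rounds is at most $M-1$, where
$$M=2\times10^9N^2\cdot1200(c+n)=6\times10^{17}(c+n)n^2h^2.$$

*Proof of Theorem 1.3.* Perform rounds until $w(D)=2$. A normal characteristic sphere then has the same single chord in every page. No arc of $L$ crosses it, and there are link points on both sides. After at most $n$ more cyclic permutations, the two parts of the link lie in disjoint vertical strips. $\square$

*Proof of Theorem 1.2.* We may assume that the diagram is connected. Make it rectangular, with $n\le4.05c$. Then $h\le6.1\log_2c$, and so $M\le2\times10^{21}c^3(\log_2c)^2$. The number of Reidemeister moves is at most $4n^3M\le10^{24}c^6(\log_2c)^2$. Every diagram has at most $n^2/2\le9c^2$ crossings. $\square$

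*Proof of Theorem 1.1.* By Lemmas 2.1 and 2.2, the diagram is isotopic to an untwisted rectangular diagram with $n\le8.1c-2$. Then
$$h\le7.1\log_2c,\qquad N\le3\times10^4\,c\log_2c,\qquad M\le2\times10^{22}c^3(\log_2c)^2.$$
Perform rounds until $w(D)<4\times10^9N^2$. This takes at most $4n^3M\le5\times10^{25}c^6(\log_2c)^2$ Reidemeister moves.

To finish, we use [11, Theorem 4.2]. Suppose that the unknot, in a presentation of arc index $n$, bounds a disc in *alternative admissible form* that meets $\beta$ in $w$ points. The theorem states that at most $4n^2w$ exchange moves, $nw$ cyclic permutations, $w$ stabilisations and $w$ destabilisations reduce the arc index to 2, and that the arc index never exceeds $n+1$.

The conditions on the disc are these:

- it is smooth except where its boundary meets $\beta$, and its interior is transverse to $\beta$;
- its foliation by the pages has finitely many singularities, all of Morse type;
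- near each boundary point on $\beta$, the foliation is radial and turns through at most $2\pi$;
- each arc of the knot contains at most one saddle;
- no page contains two interior singularities, or one together with an arc of the knot.

Take a normal characteristic sphere with $w(D)$ vertices, and smooth it according to its movie. In each strip of the band, there is a chord joining the vertices in the two rungs. These chords form a copy of the presentation $D$ lying on the sphere. Either disc that it bounds there satisfies all the conditions, has no saddles on its boundary, and meets $\beta$ at most $w(D)$ times.

So we can finish with at most $8n^3w(D)\le2\times10^{22}c^5(\log_2c)^2$ further Reidemeister moves. The total is less than $10^{26}c^6(\log_2c)^2$. Every diagram has at most $(n+1)^2/2\le(6c)^2$ crossings. $\square$

## 6. Euclidean squares

This section proves Theorem 5.2. Suppose that $f$ is a Euclidean square. We find two independent translations of the grid that are realised by shifts, and show that this contradicts Lemma 3.3. Relabelling $V$ if necessary, we assume that $f(0,0)$ is even.

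### 6.1. The first period

Divide $V$ into $\lceil w/\delta\rceil\le8\times10^9N^2+1$ blocks, each of at most $\delta$ consecutive vertices. At each 4-valent vertex, number the edges in the order of the pages, starting from $\Pi_0$.

Consider the lattice points $q\in[0,a)^2$ with even co-ordinate sum. There are $a^2/2=4.5\times10^{10}N^2$ of them. For each, record the block containing $f(q)$ and the number of its eastward edge. There are fewer possible records than points, so two points have the same record.

Call them $q_0$ and $q_0+v$, in order of their labels. Both images are even, so $f(q_0+v)=P_\tau f(q_0)$ for some even $\tau$ with $0<\tau<\delta$. The shift $P_\tau$ is valid throughout $U$, and it preserves orientation and the numbering of edges.

Thus $q\mapsto P_\tau f(q)$ and $q\mapsto f(q+v)$ are orientation-preserving local isomorphisms that agree on an edge. It follows that
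$$f(q+v)=P_\tau f(q)\tag{3}$$
wherever both sides are defined, and likewise for edges. The vector $v$ is non-zero, and its co-ordinates have modulus less than $a$.

### 6.2. The second period

By symmetry, we may assume that the line $\mathbb Rv$ has slope between $-1$ and $1$. Choose a lattice path $\gamma_0$ from $0$ to $v$ that stays within vertical distance 1 of the segment between them.

For $0\le k\le2N$, put $\gamma_k=\gamma_0+(0,5k)$. Let $\Lambda_k$ consist of the lattice points on or adjacent to $\gamma_k$. Their heights above $\mathbb Rv$ lie in $[5k-2,5k+2]$. So the difference between points in distinct $\Lambda_k$ is never a real multiple of $v$.

Let $i_k\ge0$ be least such that $P_{i_k}f(\Lambda_k)$ contains a marked vertex, and choose $q_k\in\Lambda_k$ with $P_{i_k}f(q_k)$ marked. This is possible because repeated shifts carry a vertex all the way round $\beta$.

By Lemma 3.2, both $P_+$ and $P_-$ are valid at any unmarked vertex whose neighbours are all unmarked. Induction on the size of the shift therefore shows that $P_{i_k}$ is valid at every vertex of $f(\gamma_k)$.

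There are $2N+1$ paths and at most $N$ marked vertices. So there are $k\ne l$ that give the same marked vertex and for which $\mu=i_k-i_l$ is even and non-negative. Then
$$P_\mu f(q_k)=f(q_l),$$
and $P_\mu$ is valid along $f(\gamma_k)$.

Choose $q'\in\gamma_k$ equal or adjacent to $q_k$. As $P_\mu$ is valid at $f(q')$, the vertex $P_\mu f(q')$ is equal or adjacent to $f(q_l)$. It therefore lies in the image of $f$. So there is an orientation-preserving isometry $g$ of the grid such that $P_\mu f=fg$ on the four edges at $q'$.

This equality propagates along $\gamma_k$, since $P_\mu$ is valid there and preserves orientation. Because $10N+2\le a$, both $g(\gamma_k)$ and its translate by $v$ lie in the interior of the domain of $f$. Injectivity gives $g(q_k)=q_l$.

Let $o$ be the initial point of $\gamma_k$. Even shifts commute, so (3) gives
$$fg(o+v)=P_\mu P_\tau f(o)=P_\tau fg(o)=f(g(o)+v).$$
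By injectivity, the linear part of $g$ fixes $v$. So $g$ is the translation by $u=q_l-q_k$, which is not parallel to $v$. We have shown that
$$f(\gamma_k+u)=P_\mu f(\gamma_k).\tag{4}$$

### 6.3. Completion of the proof

We now use real cellular chains, with faces oriented by $S$. Let $\eta$ be a shortest lattice path from $o$ to $o+u$. The closed path
$$\gamma_k+(\eta+v)-(\gamma_k+u)-\eta$$
bounds a 2-chain in the domain of $f$. The sum of its coefficients is the signed area $\det(v,u)$, which is non-zero. Let $\xi$ be its image in $\Gamma$. By (3) and (4),
$$\partial\xi=\bigl(f(\gamma_k)-P_\mu f(\gamma_k)\bigr)-\bigl(f(\eta)-P_\tau f(\eta)\bigr).$$

If $j\ge0$ is even and $P_j$ is valid at both ends of an oriented edge $e$, then
$$e-P_je=\sum_{i=0}^{j-1}(-1)^i\,(P_ie+P_{i+1}e).$$
Each bracket is a $P_\varepsilon$-invariant chain in $\Gamma_\varepsilon$, where $\varepsilon=(-1)^i$. Hence $\partial\xi=\zeta_++\zeta_-$, where $\zeta_\pm$ is a $P_\pm$-invariant 1-chain in $\Gamma_\pm$.

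The 0-chain $\partial\zeta_+=-\partial\zeta_-$ is invariant under both involutions, so it is constant on $V$. It vanishes at a vertex outside $\Gamma_+$, so it is zero.

By Lemma 3.3, each cycle $\zeta_\pm$ bounds a 2-chain $x_\pm$ in $\Gamma_\pm$. After averaging, we may assume that $x_\pm$ is $P_\pm$-invariant. Since $P_\pm$ reverses orientation, $x_\pm$ has opposite coefficients on any face and its image.

Now $\xi-x_+-x_-$ is a 2-cycle, so it has the same coefficient $\lambda$ on every face of $\Gamma$. Summing over all faces, the contributions of $x_+$ and $x_-$ vanish, while that of $\xi$ does not. So $\lambda\ne0$.

Sum instead over the faces that have a low vertex. There is at least one, by (1). The involution $P_\pm$ preserves the valences of vertices in $\Gamma_\pm$, so the contributions of $x_+$ and $x_-$ again vanish. This time $\xi$ contributes nothing, because all its vertices are 4-valent. So $\lambda=0$.

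This contradiction proves Theorem 5.2, and with it Theorems 1.1, 1.2 and 1.3. $\square$

## 7. Final remarks

### 7.1. The degree of the bound

The bound is a product of three factors. The number of vertices must be halved $O(c)$ times. Each halving takes $O(N^2)$ rounds, and each round takes $O(n^3)$ Reidemeister moves.

The logarithm enters only through the length of the sequence in Lemma 3.1. A sequence of length $O(n)$ would remove it.

We have charged every round at the worst possible rate, although interchanging a short interval with another is much cheaper. It would be interesting to know whether expensive rounds can be shown to be rare.

### 7.2. Further problems

The quadratic lower bound of Hass and Nowik [9] remains far from Theorem 1.1. Can it be raised?

The polynomials that Lackenby obtains for other link types [12] have very large degree. It is natural to ask whether marked vertices can reduce these degrees too. The main obstacle is Lemma 3.3, which makes essential use of the fact that $S$ is a sphere.
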